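\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Notations and conventions}
\newtheorem*{structure}{Structure of the paper}

\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\codim}{codim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nci}{N^{\mathrm{ci}}}
\newcommand{\Nfree}{N^{\mathrm{free}}}
\newcommand{\Ntel}{N^{\mathrm{tel}}}
\newcommand{\Npl}{N^{\mathrm{pl}}}

\title[The number of complete intersection numerical semigroups]{The number of complete intersection \\ numerical semigroups of given genus}
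\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the binary logarithm of the number of complete intersection numerical semigroups of genus \(g\) equals
  \[
    \tfrac{1}{2} \lambda^2 - \tfrac{2}{3} \lambda^{3/2} \sqrt{\log_2 \lambda} + o(\lambda^{3/2}), \quad \lambda = \log_2 g.
  \]
  The same formula holds for free and for telescopic semigroups, and we refine it by embedding dimension.

  We also count the semigroups of plane branches, for which the leading term is \(\frac{1}{4} \lambda^2\).
\end{abstract}

\maketitle

\section{Introduction}

Numerical semigroups are among the main discrete invariants of unibranch curve singularities and of pointed curves. A \emph{numerical semigroup} is a submonoid \(S \subset \N = \{0, 1, 2, \ldots\}\) with finite complement, and the cardinality of this complement is its \emph{genus} \(g(S)\). There are finitely many numerical semigroups of each genus, and much work has been devoted to counting them (see the survey~\cite{Kap17}).

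If no further condition is imposed, the growth is exponential.

\begin{theorem}[{\cite{Zha13}}]
  There is a constant \(C > 0\) such that the number of numerical semigroups of genus \(g\) is \((C + o(1)) \varphi^g\), where \(\varphi = (1 + \sqrt{5}) / 2\).
\end{theorem}

Backelin~\cite{Bac90} obtained the corresponding result for the count by Frobenius number. Symmetric semigroups, that is, those whose semigroup ring is Gorenstein, are also exponentially many (see~\cite{FGH87}).

In this paper we solve the counting problem, on the logarithmic scale, for the next class in this hierarchy. Let \(e(S)\) be the number of minimal generators of \(S\), and put \(\codim(S) = e(S) - 1\). The semigroup \(S\) is a \emph{complete intersection} if the ideal of the corresponding monomial curve in \(\mathbb{A}^{e(S)}\) is generated by \(\codim(S)\) elements. The most studied subclasses form a chain
\[
  \{\text{planar}\} \subset \{\text{telescopic}\} \subset \{\text{free}\} \subset \{\text{complete intersections}\},
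\]
where \emph{planar} semigroups are the value semigroups of plane branches (see Definition~\ref{definition:free} and Theorem~\ref{theorem:planar-structure}).

Delorme~\cite{Del76} proved that every complete intersection is obtained from copies of \(\N\) by gluing (see Theorem~\ref{theorem:delorme}). Assi and Garc\'ia-S\'anchez~\cite{AG13} turned this description into an algorithm, computed the four classes above for small genus, and bounded the embedding dimension and the generators of their members. We will use the following estimate.

\begin{proposition}[{\cite[Proposition~5]{AG13}}]\label{proposition:multiplicity}
  The least positive element of a complete intersection numerical semigroup \(S\) is at least \(2^{\codim(S)}\).
\end{proposition}

\begin{notation}
  We denote by \(\Nci(g)\), \(\Nfree(g)\), \(\Ntel(g)\), and \(\Npl(g)\) the numbers of complete intersection, free, telescopic, and planar semigroups of genus \(g\), respectively. A lower index \(\nu\) restricts the count to semigroups of codimension \(\nu\). All logarithms are binary, and we put
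  \[
    \lambda = \log g, \quad E = \frac{\lambda^{3/2} \log \log \lambda}{\sqrt{\log \lambda}} = o(\lambda^{3/2}).
  \]
\end{notation}

\begin{remark}
  By Proposition~\ref{proposition:multiplicity} and Lemma~\ref{lemma:generators}, a complete intersection of genus \(g > 0\) has at most \(\lambda + 2\) minimal generators, each at most \(4 g\). This gives \(\log \Nci(g) \leqslant \lambda^2 + O(\lambda)\). We are not aware of an earlier asymptotic formula for \(\log \Nci(g)\).
\end{remark}

Our main result gives the first two terms of this logarithm.

\begin{theorem}[see Corollary~\ref{corollary:total}]\label{theorem:main}
  The following formula holds as \(g \to \infty\):
  \[
    \log \Nci(g) = \frac{1}{2} \lambda^2 - \frac{2}{3} \lambda^{3/2} \sqrt{\log \lambda} + O(E).
  \]
  The same formula holds for \(\log \Nfree(g)\) and \(\log \Ntel(g)\).
\end{theorem}

We deduce it from a count in each codimension separately.

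\begin{theorem}[Propositions~\ref{proposition:upper} and~\ref{proposition:lower}]\label{theorem:codimension}
  Put
  \[
    \Psi(\nu) = \nu \lambda - \frac{1}{2} \nu^2 - \frac{2}{3} \nu^{3/2} \sqrt{\log \lambda}.
  \]
  The following assertions hold uniformly in \(\nu\).
  \begin{enumerate}
  \item We have \(\Nci_{\nu}(g) \leqslant 2^{\Psi(\nu) + O(E)}\) for every \(\nu \geqslant 1\).
  \item We have \(\Ntel_{\nu}(g) \geqslant 2^{\Psi(\nu) - O(E)}\) for \(1 \leqslant \nu \leqslant \lambda - 2 \sqrt{\lambda \log \lambda}\).
  \end{enumerate}
\end{theorem}

\begin{remark}
  The terms of \(\Psi\) have the following origin. The main contribution comes from iterating the gluing \(S \mapsto 2 S + b \N\). If every odd integer of admissible size could serve as \(b\), then the exponent would be about \(\nu \lambda - \nu^2 / 2\), as in Mahler's problem on binary partitions (see~\cite{Mah40, Bru48}). But \(b\) has to lie in \(S\), and \(S\) is very sparse near its generators. The third term measures the cost of this condition. Up to the error term, the cost is smallest when the generators come in blocks of comparable size, consecutive blocks differ by a factor \(\lambda^{1/2 + o(1)}\), and the lengths of the blocks form an arithmetic progression.
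\end{remark}

The proof also describes a typical complete intersection. We present each complete intersection by a \emph{tower} of gluings. The \emph{quadratic irregularity} of a tower is the number of defining equations which are not supplied by its steps of the form \(S \mapsto 2 S + b \N\) (see Definitions~\ref{definition:tower} and~\ref{definition:irregularity}).

\begin{corollary}[Corollary~\ref{corollary:typical}]\label{corollary:typical-intro}
  Let \(\varepsilon > 0\). The proportion of complete intersections \(S\) of genus \(g\) with the following two properties tends to \(1\) as \(g \to \infty\):
  \begin{itemize}
  \item \(\vert \codim(S) - \lambda \vert \leqslant \varepsilon \lambda^{3/4}\);
  \item every tower presenting \(S\) has quadratic irregularity at most \(\varepsilon \lambda^{3/4}\).
  \end{itemize}
\end{corollary}

Planar semigroups of genus \(g\) correspond to topological types of irreducible plane curve singularities with Milnor number \(2 g\) (see~\cite{Zar06}). For them the condition \(b \in S\) is automatic, so the count is an elementary variant of Mahler's problem. We include it for comparison: it shows that \(\Npl(g) = \Nci(g)^{1/2 + o(1)}\).

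\begin{theorem}[Lemmas~\ref{lemma:planar-upper} and~\ref{lemma:planar-lower}]\label{theorem:planar}
  The following formula holds as \(g \to \infty\):
  \[
    \log \Npl(g) = \frac{1}{4} \lambda^2 - \frac{1}{2} \lambda \log \lambda + O(\lambda).
  \]
\end{theorem}

\begin{remark}
  The error term in Theorem~\ref{theorem:main} is too large to determine the limit behaviour of the ratio \(\Nfree(g) / \Nci(g)\), and we leave this question open.
\end{remark}

\begin{structure}
  Section~\ref{section:preliminaries} recalls gluings and introduces towers. Section~\ref{section:counting} contains the proofs of the results on complete intersections:
  \begin{itemize}
  \item in Subsection~\ref{subsection:one-step} we estimate the number of ways to add one step to a tower;
  \item in Subsection~\ref{subsection:upper} we combine these estimates into the upper bound of Theorem~\ref{theorem:codimension};
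  \item in Subsection~\ref{subsection:lower} we construct the telescopic semigroups which give the lower bound of Theorem~\ref{theorem:codimension};
  \item in Subsection~\ref{subsection:total} we sum over the codimension (Theorem~\ref{theorem:main} and Corollary~\ref{corollary:typical-intro}).
  \end{itemize}
  Section~\ref{section:planar} treats plane branches (Theorem~\ref{theorem:planar}). Appendix~\ref{section:inequalities} proves two elementary estimates needed in Sections~\ref{section:counting} and~\ref{section:planar}.
\end{structure}

\begin{conventions}
  In all asymptotic statements \(g\) is sufficiently large, and the implied constants are absolute. We write \(\langle v_0, \ldots, v_n \rangle\) for the monoid generated by \(v_0, \ldots, v_n\), and \(a S\) for the set \(\{a s \mid s \in S\}\).
\end{conventions}

\section{Preliminaries}\label{section:preliminaries}

Here we collect the properties of gluings that we need. A general reference is~\cite{RG09}.

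\subsection{Numerical semigroups and gluings}

\begin{notation}
  Let \(S\) be a numerical semigroup. Its \emph{multiplicity} \(m(S)\) is its least positive element. Its \emph{conductor} \(c(S)\) is the least integer \(c\) such that \(c + \N \subset S\). For a non-zero \(a \in S\) the \emph{Ap\'ery set} \(\Ap(S, a)\) consists of the least elements of \(S\) in the residue classes modulo \(a\). Thus \(\vert \Ap(S, a) \vert = a\), and \(S = \Ap(S, a) + a \N\).
\end{notation}

\begin{lemma}\label{lemma:generators}
  Let \(S \neq \N\) be a numerical semigroup. Then \(m(S) \leqslant c(S)\), and every minimal generator of \(S\) is less than \(2 c(S)\).
\end{lemma}

\begin{proof}
  The conductor is a positive element of \(S\). Any integer \(s \geqslant 2 c(S)\) is the sum of the positive elements \(c(S)\) and \(s - c(S)\) of \(S\).
\end{proof}

\begin{definition}\label{definition:gluing}
  Let \(S'\) and \(T\) be numerical semigroups. Let \(a \in T\) and \(b \in S'\) be coprime positive integers which are not minimal generators of \(T\) and \(S'\), respectively. The numerical semigroup \(a S' + b T\) is called a \emph{gluing} of \(S'\) and \(T\).
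\end{definition}

\begin{theorem}[{\cite{Del76}}, see also~{\cite{RG09, AG13}}]\label{theorem:delorme}
  The following assertions hold.
  \begin{enumerate}
  \item A numerical semigroup is a complete intersection if and only if it equals \(\N\) or is a gluing of two complete intersections.
  \item Let \(S = a S' + b T\) be a gluing. Its minimal generators are those of \(S'\) multiplied by \(a\) together with those of \(T\) multiplied by \(b\), and we have
    \[
      e(S) = e(S') + e(T), \quad c(S) = a \, c(S') + b \, c(T) + (a - 1)(b - 1).
    \]
  \item A complete intersection \(S\) satisfies \(c(S) = 2 g(S)\).
  \end{enumerate}
\end{theorem}

\begin{definition}[see~{\cite{AG13}}]\label{definition:free}
  A numerical semigroup is called
  \begin{itemize}
  \item \emph{free} if it equals \(\N\) or is a gluing \(a S' + b \N\), where \(S'\) is free;
  \item \emph{telescopic} if it equals \(\N\) or is a gluing \(a S' + b \N\), where \(S'\) is telescopic, and \(b\) is the largest minimal generator of \(a S' + b \N\).
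  \end{itemize}
\end{definition}

\subsection{Towers of gluings}

The two semigroups in Definition~\ref{definition:gluing} play symmetric roles, so we may always assume that \(a < b\).

\begin{definition}\label{definition:tower}
  A \emph{tower} of length \(n \geqslant 1\) is a sequence of gluings
  \[
    S_0 = \N, \quad S_k = a_k S_{k - 1} + b_k T_k, \quad k = 1, \ldots, n,
  \]
  where each \(T_k\) is a complete intersection, and \(a_k < b_k\). We say that the tower \emph{presents} \(S_n\). Its genus and codimension are those of \(S_n\).
\end{definition}

By Theorem~\ref{theorem:delorme} and induction on \(e(S)\), every complete intersection \(S \neq \N\) is presented by at least one tower. Hence an upper bound on the number of towers is also an upper bound on the number of semigroups.

\begin{notation}\label{notation:tower}
  For a tower as above we put
  \begin{gather*}
    e_k = e(T_k), \quad \nu_k = \codim(S_k) = e_1 + \cdots + e_k, \quad G_k = a_{k + 1} \cdots a_n, \\
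    \gamma_0 = G_0, \quad \gamma_k = G_k b_k, \quad d_k = a_k \gamma_k = G_{k - 1} b_k.
  \end{gather*}
  Here \(\nu_0 = 0\), and \(G_n = 1\).
\end{notation}

\begin{lemma}\label{lemma:tower-multiplicity}
  For any tower we have \(a_k \geqslant 2^{e_k}\) and \(b_k \geqslant 2^{\nu_{k - 1}}\). In particular, \(a_k = 2\) implies that \(T_k = \N\).
\end{lemma}

\begin{proof}
  Since \(a_k \in T_k\) is not a minimal generator, we have \(a_k \geqslant 2 m(T_k)\). We also have \(b_k \geqslant m(S_{k - 1})\). It remains to apply Proposition~\ref{proposition:multiplicity}.
\end{proof}

\begin{definition}\label{definition:irregularity}
  The \(k\)-th step of a tower is \emph{quadratic} if \(a_k = 2\). We denote the set of such indices \(k\) by \(Q\). The \emph{quadratic irregularity} of the tower is the number
  \[
    q = \nu_n - \vert Q \vert = \sum_{k \notin Q} e_k.
  \]
\end{definition}

\begin{remark}
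  The term is taken from~\cite{Ovc23}. There, families of smooth Fano weighted complete intersections are counted by splitting off the quadrics and bounding the number of remaining equations. We separate the steps of a tower in the same way.
\end{remark}

\begin{example}
  A tower is not determined by its semigroup, and the semigroups \(T_k\) cannot always be taken equal to \(\N\).
  \begin{enumerate}
  \item We have \(\langle 4, 6, 9 \rangle = 2 \langle 2, 3 \rangle + 9 \N = 3 \langle 2, 3 \rangle + 4 \N\). The two towers have quadratic irregularities 0 and 1.
  \item The complete intersection \(\langle 10, 14, 15, 21 \rangle = 5 \langle 2, 3 \rangle + 7 \langle 2, 3 \rangle\) is not free, since any three of its generators are coprime. This tower has length 2, codimension 3, and quadratic irregularity 2.
  \end{enumerate}
\end{example}

\begin{lemma}\label{lemma:digits}
  The following assertions hold for any tower and any \(k = 0, \ldots, n\).
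  \begin{enumerate}
  \item Every element of \(G_k S_k\) can be written as \(\sum_{j = 0}^k u_j \gamma_j\), where \(u_0 \in \N\), and \(u_j \in \Ap(T_j, a_j)\) for \(j = 1, \ldots, k\).
  \item We have \(\gamma_k \geqslant \gamma_0 \prod_{j = 1}^k (2 / a_j)\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  For \(k \geqslant 1\) we have \(b_k \in S_{k - 1}\), hence \(S_k = a_k S_{k - 1} + b_k \Ap(T_k, a_k)\). Multiplying by \(G_k\), we obtain
  \[
    G_k S_k = G_{k - 1} S_{k - 1} + \gamma_k \Ap(T_k, a_k),
  \]
  and the first assertion follows by induction.

  Put \(\mu_k = \min(\gamma_0, \ldots, \gamma_k)\). By the first assertion every positive element of \(G_{k - 1} S_{k - 1}\) is at least \(\mu_{k - 1}\). Since \(b_k\) is not a minimal generator of \(S_{k - 1}\), the number \(d_k\) is a sum of two such elements. Therefore \(\gamma_k \geqslant (2 / a_k) \mu_{k - 1}\). As \(a_k \geqslant 2\), this implies \(\mu_k \geqslant (2 / a_k) \mu_{k - 1}\), which proves the second assertion.
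\end{proof}

\begin{lemma}\label{lemma:tower-size}
  Consider a tower of genus \(g\), and put \(X = 6 g\). Then \(\gamma_0 \leqslant X\), and for any \(k = 1, \ldots, n\) we have \(d_k \leqslant X\) and \(\gamma_k \, c(T_k) \leqslant X / 3\).
\end{lemma}

\begin{proof}
  Theorem~\ref{theorem:delorme} gives
  \[
    X / 3 = c(S_n) = \sum_{k = 1}^n \bigl( \gamma_k \, c(T_k) + G_k (a_k - 1)(b_k - 1) \bigr).
  \]
  Since \(a_k \geqslant 2\) and \(b_k \geqslant 3\), we have \(G_k (a_k - 1)(b_k - 1) \geqslant d_k / 3\). Finally, \(\gamma_0 \leqslant d_1\).
\end{proof}

\section{Counting complete intersection numerical semigroups}\label{section:counting}

\subsection{Bounds on the number of gluings at one step}\label{subsection:one-step}

We first sort the towers of genus \(g\) into a small number of types.

\begin{notation}\label{notation:logarithms}
  Put \(X = 6 g\) and \(L = \log X = \lambda + O(1)\). For a tower of genus \(g\) we put
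  \[
    \alpha_k = \log a_k, \quad y_k = \lfloor \log (X / d_k) \rfloor, \quad \ell_k = \log (X / G_{k - 1}).
  \]
  By Lemmas~\ref{lemma:tower-multiplicity} and~\ref{lemma:tower-size} we have
  \begin{equation}\label{equation:heights}
    \ell_1 \geqslant 0, \quad \ell_{k + 1} = \ell_k + \alpha_k, \quad \ell_{n + 1} = L, \quad
    \alpha_k \geqslant e_k, \quad 0 \leqslant y_k \leqslant L.
  \end{equation}
  In particular, \(n \leqslant \nu_n \leqslant \sum_k \alpha_k \leqslant L\).
\end{notation}

\begin{definition}
  The \emph{type} of a tower of genus \(g\) is the sequence of triples \((a_k, e_k, y_k)\), where \(k = 1, \ldots, n\).
\end{definition}

The type determines the numbers \(G_k\) and \(\ell_k\), the set \(Q\), the codimension, and the quadratic irregularity.

\begin{lemma}\label{lemma:types}
  Towers of genus \(g\) have at most \(2^{O(L \log L)}\) different types.
\end{lemma}

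\begin{proof}
  We have \(a_1 \cdots a_n \leqslant X\), so there are at most \(3 X^2\) sequences \((a_1, \ldots, a_n)\) by Lemma~\ref{lemma:factorisations}. For each of them the numbers \(e_k\) and \(y_k\) can be chosen in at most \((L + 1)^{2 L}\) ways by~\eqref{equation:heights}.
\end{proof}

A tower of given type is determined by the sequence \(T_1, b_1, \ldots, T_n, b_n\). We choose its members one after another.

\begin{lemma}\label{lemma:choice-T}
  Among towers of genus \(g\) and given type, the semigroup \(T_k\) takes at most \(2^{e_k (\alpha_k + y_k + 1)}\) values. For \(k \in Q\) it takes only one value.
\end{lemma}

\begin{proof}
  If \(e_k = 1\), which is the case for \(k \in Q\), then \(T_k = \N\). Otherwise Lemma~\ref{lemma:tower-size} gives
  \[
    c(T_k) \leqslant \frac{a_k X}{3 d_k} < 2^{\alpha_k + y_k}.
  \]
  By Lemma~\ref{lemma:generators} each of the \(e_k\) minimal generators of \(T_k\) is less than \(2^{\alpha_k + y_k + 1}\).
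\end{proof}

By the definition of \(y_k\) we have \(b_k \leqslant 2^{\ell_k - y_k}\). The next lemma improves on this trivial bound for the number of values of \(b_k\). Up to an error term, we save a factor 2 for each earlier quadratic step whose generator is not much smaller than \(d_k\).

\begin{lemma}\label{lemma:choice-b}
  Fix a type, an index \(k\), and an integer \(w \geqslant 1\). Put
  \[
    C_k = \{j \in Q \mid j < k, \; y_j < y_k + w\}.
  \]
  Among towers of genus \(g\) and of this type with given \(T_1, b_1, \ldots, T_{k - 1}, b_{k - 1}\), the number \(b_k\) takes at most
  \[
    2^{1 + \ell_k - y_k - \vert C_k \vert} (n + 1)^{2^{w + 1}}
  \]
  values.
\end{lemma}

\begin{proof}
  The given data determine \(\gamma_0, \ldots, \gamma_{k - 1}\) and \(G_{k - 1}\), so it suffices to count the values of \(d_k = G_{k - 1} b_k\). Put \(Y = 2^{- y_k} X\). Then \(0 < d_k \leqslant Y\), and by Lemma~\ref{lemma:digits} we can write
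  \[
    d_k = \sum_{j = 0}^{k - 1} u_j \gamma_j; \quad u_0 \in \N, \quad u_j \in \Ap(T_j, a_j) \text{ for } j \geqslant 1.
  \]
  If there is any value at all, then \(\gamma_i \leqslant Y\) for some \(i < k\). Take the least such \(i\). We count the possible coefficients \(u_j\).

  For \(j < i\) we have \(u_j = 0\). Since \(0 \leqslant u_i \leqslant Y / \gamma_i\), Lemma~\ref{lemma:digits} shows that the number of values of \(u_i\) is at most
  \[
    \frac{2 Y}{\gamma_i} \leqslant \frac{2 Y}{\gamma_0} \prod_{j = 1}^i \frac{a_j}{2} = 2^{1 + \ell_1 - y_k} \prod_{j = 1}^i \frac{a_j}{2}.
  \]

  For \(j \in C_k\) we have \(u_j \in \Ap(\N, 2) = \{0, 1\}\), and
  \[
    \gamma_j = d_j / 2 > 2^{- y_j - 2} X \geqslant 2^{- w - 1} Y.
  \]
  Hence fewer than \(2^{w + 1}\) of these coefficients are non-zero. Altogether they can be chosen in at most \((n + 1)^{2^{w + 1}}\) ways.

  There remain the indices \(j \notin C_k\) with \(i < j < k\). Their number is at most \(k - 1 - \vert C_k \vert\), and for each of them \(u_j\) takes at most \(a_j = 2 \cdot (a_j / 2)\) values. As \(a_j / 2 \geqslant 1\) for all \(j\), the total number of choices is at most
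  \[
    2^{1 + \ell_1 - y_k} \cdot 2^{k - 1 - \vert C_k \vert} \prod_{j = 1}^{k - 1} \frac{a_j}{2} \cdot (n + 1)^{2^{w + 1}}.
  \]
  This is the required bound, because \(2^{\ell_1} a_1 \cdots a_{k - 1} = 2^{\ell_k}\).
\end{proof}

\subsection{Bounds on the number of towers of given codimension}\label{subsection:upper}

Next we show that the freedom in choosing the semigroups \(T_k\) does not make up for the size of the numbers \(a_k\) at the non-quadratic steps.

\begin{lemma}\label{lemma:irregularity}
  Consider a tower of genus \(g\), codimension \(\nu\), and quadratic irregularity \(q\). The following estimate holds:
  \[
    \sum_{k = 1}^n \bigl( \ell_k + (e_k - 1)(\alpha_k + y_k) \bigr) \leqslant \nu L - \frac{\nu^2}{2} - \frac{q^2}{12}.
  \]
\end{lemma}

\begin{proof}
  Put \(r_k = e_k - 1\), \(s_k = \alpha_k - e_k\), and \(\beta_k = \log b_k\). The numbers \(r_k\) and \(s_k\) are non-negative, and \(\alpha_k = 1 + r_k + s_k\). From~\eqref{equation:heights} we obtain
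  \[
    \frac{L^2}{2} = \frac{\ell_1^2}{2} + \sum_{k = 1}^n \left( \alpha_k \ell_k + \frac{\alpha_k^2}{2} \right).
  \]
  We also have \(\ell_k - y_k \geqslant \log (d_k / G_{k - 1}) = \beta_k\). Consequently, the sum in the statement is at most
  \begin{equation}\label{equation:loss}
    \frac{L^2}{2} - \frac{\ell_1^2}{2} - \sum_{k = 1}^n \Delta_k, \quad
    \Delta_k = s_k \ell_k + r_k (\beta_k - \alpha_k) + \frac{\alpha_k^2}{2}.
  \end{equation}

  Let us bound \(\Delta_k\) from below. Since \(\beta_k > \alpha_k\), we may halve its middle term. This gives
  \[
    \Delta_k \geqslant s_k \ell_k + \frac{r_k \beta_k}{2} + \frac{\alpha_k (\alpha_k - r_k)}{2}
    \geqslant s_k \ell_k + \frac{r_k \beta_k}{2} + \frac{(s_k + e_k) s_k}{2}.
  \]
  Put \(\sigma_k = \ell_1 + s_1 + \cdots + s_k\). Then \(\ell_k = \sigma_{k - 1} + \nu_{k - 1}\), and \(\sigma_n = L - \nu\). By Lemma~\ref{lemma:tower-multiplicity} we have both \(\beta_k \geqslant \nu_{k - 1}\) and \(\beta_k > \alpha_k \geqslant e_k\), hence \(\beta_k \geqslant \frac{2}{3} \nu_{k - 1} + \frac{1}{3} e_k\). It follows that
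  \[
    \Delta_k \geqslant \frac{\sigma_k^2 - \sigma_{k - 1}^2}{2} + \left( s_k + \frac{r_k}{3} \right) \left( \nu_{k - 1} + \frac{e_k}{2} \right).
  \]

  We claim that \(s_k + r_k / 3 \geqslant e_k / 6\) for \(k \notin Q\). Indeed, if \(e_k \geqslant 2\), then \(r_k \geqslant e_k / 2\). If \(e_k = 1\), then \(s_k \geqslant \log 3 - 1 > 1 / 2\). Moreover, \(\nu_{k - 1}\) is at least the sum of the numbers \(e_j\) with \(j < k\) and \(j \notin Q\). Therefore
  \[
    \sum_{k = 1}^n \Delta_k \geqslant \frac{(L - \nu)^2 - \ell_1^2}{2} + \frac{1}{6} \sum_{k \notin Q} e_k \left( \nu_{k - 1} + \frac{e_k}{2} \right)
    \geqslant \frac{(L - \nu)^2 - \ell_1^2}{2} + \frac{q^2}{12}.
  \]
  Substituting this into~\eqref{equation:loss} completes the proof.
\end{proof}

\begin{lemma}\label{lemma:quadratic-steps}
  Consider a tower of genus \(g\), codimension \(\nu\), and quadratic irregularity \(q\). For any integer \(w \geqslant 1\) the sets \(C_k\) of Lemma~\ref{lemma:choice-b} satisfy
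  \[
    \sum_{k \in Q} \bigl( y_k + \vert C_k \vert \bigr) \geqslant \frac{2}{3} \sqrt{2 w} \, \nu^{3/2} - \frac{q^2}{24} - 14 w \nu.
  \]
\end{lemma}

\begin{proof}
  For \(i \geqslant 0\) let \(t_i\) be the number of indices \(k \in Q\) such that \(i w \leqslant y_k < (i + 1) w\). Then \(\sum_i t_i = \nu - q\). If two indices \(j < k\) are counted by the same \(t_i\), then \(j \in C_k\). Hence
  \[
    \sum_{k \in Q} \bigl( y_k + \vert C_k \vert \bigr) \geqslant \sum_{i \geqslant 0} \left( i w t_i + \binom{t_i}{2} \right)
    \geqslant \sum_{i \geqslant 0} \left( i w t_i + \frac{t_i^2}{2} \right) - \frac{\nu}{2}.
  \]
  We apply Lemma~\ref{lemma:quadratic-inequality} with \(\theta = \sqrt{2 w \nu}\). Since \(\theta^3 / (6 w) = \theta \nu / 3\), the right-hand side is at least
  \[
    \frac{2}{3} \theta \nu - \theta q - w \nu - \frac{\nu}{2}.
  \]
  It remains to note that \(\theta q \leqslant q^2 / 24 + 6 \theta^2 = q^2 / 24 + 12 w \nu\).
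\end{proof}

\begin{proposition}\label{proposition:upper}
  The number of towers of genus \(g\), codimension \(\nu\), and quadratic irregularity \(q\) is at most
  \[
    2^{\Psi(\nu) - q^2 / 24 + O(E)}.
  \]
  In particular, \(\Nci_{\nu}(g) \leqslant 2^{\Psi(\nu) + O(E)}\).
\end{proposition}

\begin{proof}
  We may assume that \(\nu \leqslant L\), since otherwise there are no such towers. Put
  \[
    w = \left\lfloor \tfrac{1}{2} \log \lambda - 2 \log \log \lambda \right\rfloor,
  \]
  which is positive for large \(g\). Fix a type with the given \(\nu\) and \(q\). By Lemmas~\ref{lemma:choice-T} and~\ref{lemma:choice-b}, the logarithm of the number of towers of this type is at most
  \[
    \sum_{k = 1}^n \bigl( \ell_k - y_k - \vert C_k \vert \bigr) + \sum_{k \notin Q} e_k (\alpha_k + y_k + 1) + O(2^w L \log L).
  \]
  For \(k \notin Q\) we write
  \[
    e_k (\alpha_k + y_k + 1) - y_k = (e_k - 1)(\alpha_k + y_k) + \alpha_k + e_k,
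  \]
  and recall that \(\sum_k (\alpha_k + e_k) \leqslant 2 L\). Thus the logarithm is at most
  \[
    \sum_{k = 1}^n \bigl( \ell_k + (e_k - 1)(\alpha_k + y_k) \bigr) - \sum_{k \in Q} \bigl( y_k + \vert C_k \vert \bigr) + O(2^w L \log L).
  \]
  By Lemmas~\ref{lemma:irregularity} and~\ref{lemma:quadratic-steps} this does not exceed
  \[
    \nu L - \frac{\nu^2}{2} - \frac{2}{3} \sqrt{2 w} \, \nu^{3/2} - \frac{q^2}{24} + O(2^w L \log L).
  \]

  By the choice of \(w\) we have
  \[
    2^w L \log L = O \left( \frac{\lambda^{3/2}}{\log \lambda} \right), \quad
    \sqrt{2 w} = \sqrt{\log \lambda} + O \left( \frac{\log \log \lambda}{\sqrt{\log \lambda}} \right).
  \]
  Since \(\nu L = \nu \lambda + O(\lambda)\), each type contains at most \(2^{\Psi(\nu) - q^2 / 24 + O(E)}\) towers. The number of types is absorbed by the error term by Lemma~\ref{lemma:types}. The last assertion follows by summation over \(q\).
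\end{proof}

\subsection{Construction of telescopic semigroups}\label{subsection:lower}

For the lower bound we use only quadratic steps. We arrange the generators so that the estimates in the proof of Lemma~\ref{lemma:quadratic-steps} are nearly attained.

\begin{proposition}\label{proposition:lower}
  Assume that \(1 \leqslant \nu \leqslant \lambda - 2 \sqrt{\lambda \log \lambda}\). The following estimate holds: \(\Ntel_{\nu}(g) \geqslant 2^{\Psi(\nu) - O(E)}\).
\end{proposition}

\begin{proof}
  Let us fix the parameters. Put
  \[
    n = \nu - 1, \quad h = \lfloor \lambda \rfloor - 2, \quad w = \left\lceil \tfrac{1}{2} \log \lambda + \log \log \lambda \right\rceil,
  \]
  and let \(K \geqslant 0\) be the least integer such that \(w K (K + 1) / 2 \geqslant n\). Then \(K \leqslant \sqrt{2 n / w} + 1\), hence \(w (K + 1) \leqslant (1 + o(1)) \sqrt{\lambda \log \lambda}\). Note also that \(2^w \geqslant \sqrt{\lambda} \log \lambda\). Consequently, for large \(g\) we have
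  \[
    4 w K \leqslant 2^w, \quad \rho = h - n - w (K + 1) \geqslant 0.
  \]
  Put \(\Lambda_i = 2^{w i + \rho}\) for \(i = 0, \ldots, K + 1\).

  We split \(\{1, \ldots, n\}\) into consecutive blocks \(B_1, \ldots, B_K\) of cardinalities \(t_1, \ldots, t_K\), where \(t_i = w i\) for \(i < K\), and \(t_K \leqslant w K\). If \(k\) is the \(t\)-th element of \(B_i\), we put
  \[
    I_k = [\Lambda_i + (t - 1) \Lambda_{i - 1}, \; \Lambda_i + t \Lambda_{i - 1}) \subset [\Lambda_i, 2 \Lambda_i).
  \]
  The intervals \(I_1, \ldots, I_n\) are disjoint and go in increasing order. For any numbers \(x_j \in I_j\) and any \(i = 1, \ldots, K + 1\) we have
  \begin{equation}\label{equation:earlier-blocks}
    \sum_{j \in B_1 \cup \cdots \cup B_{i - 1}} x_j \leqslant 2 w K (\Lambda_1 + \cdots + \Lambda_{i - 1}) \leqslant 4 w K \Lambda_{i - 1} \leqslant \Lambda_i.
  \end{equation}

  Now we construct gluings \(S_k = 2 S_{k - 1} + b_k \N\), starting from \(S_0 = \N\), such that \(x_k = b_k / 2^k\) lies in \(I_k\) for \(k = 1, \ldots, n\). The minimal generators of \(S_k\) are then
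  \[
    2^k < 2^k x_1 < \cdots < 2^k x_k,
  \]
  so \(S_k\) is telescopic. We claim that for \(k \in B_i\), whatever the earlier choices were, the number of suitable \(b_k\) is at least
  \begin{equation}\label{equation:choices}
    \Lambda_{i - 1} \cdot 2^{t_1 + \cdots + t_{i - 1}}.
  \end{equation}

  For \(k = 1\) we may take any of the \(\Lambda_0\) odd integers in \(2 I_1\). Let \(k \geqslant 2\). Choose any subset \(J\) of \((B_1 \cup \cdots \cup B_{i - 1}) \setminus \{k - 1\}\), and put \(\xi = x_{k - 1} + \sum_{j \in J} x_j\). By~\eqref{equation:earlier-blocks} we have
  \[
    \xi < \min I_k + \Lambda_i \leqslant 2 \min I_k.
  \]
  There are exactly \(2 \Lambda_{i - 1}\) integers \(u\) such that \(u + \xi \in 2 I_k\), and by the last inequality all of them are positive. For any such \(u\) we put
  \[
    b_k = 2^{k - 1} (u + \xi) = 2^{k - 1} u + b_{k - 1} + \sum_{j \in J} 2^{k - 1 - j} b_j.
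  \]
  This number is odd, and it is a sum of at least two minimal generators of \(S_{k - 1}\). Hence it defines a gluing, and \(x_k \in I_k\). The summands indexed by \(J\) have distinct 2-adic valuations, all less than \(k - 1\). Therefore \(b_k\) determines \(J\), and then also \(u\). This proves the bound~\eqref{equation:choices}.

  One more gluing fixes the genus. By Theorem~\ref{theorem:delorme} and~\eqref{equation:earlier-blocks} we have
  \[
    c(S_n) \leqslant 2^n \sum_{k = 1}^n x_k \leqslant 2^n \Lambda_{K + 1} = 2^h \leqslant g / 4,
  \]
  and the minimal generators of \(S_n\) are also at most \(2^n \Lambda_{K + 1} \leqslant g / 4\). The odd number \(b = 2 g + 1 - 2 c(S_n)\) exceeds \(g\). Thus it lies in \(S_n\) and is more than twice as large as every minimal generator of \(S_n\). It follows that \(S = 2 S_n + b \N\) is a telescopic semigroup of codimension \(\nu\). Its conductor is \(2 c(S_n) + b - 1 = 2 g\), so its genus is \(g\). The ordered list of minimal generators of \(S\) determines \(x_1, \ldots, x_n\), hence different choices give different semigroups.

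  It remains to multiply the bounds~\eqref{equation:choices}. We have \(\log \Lambda_{i - 1} = h - n - w (K + 2 - i)\), and
  \[
    \sum_{i = 1}^K t_i (t_1 + \cdots + t_{i - 1}) = \frac{n^2}{2} - \sum_{i = 1}^K \frac{t_i^2}{2}.
  \]
  Consequently,
  \[
    \log \Ntel_{\nu}(g) \geqslant n h - \frac{n^2}{2} - \sum_{i = 1}^K t_i \left( w (K + 2 - i) + \frac{t_i}{2} \right).
  \]
  Since \(t_i \leqslant w i\) and \(K \leqslant \sqrt{2 n / w} + 1\), the last sum is at most
  \[
    w^2 \sum_{i = 1}^K i \left( K + 2 - \frac{i}{2} \right) = \frac{w^2 K^3}{3} + O(w^2 K^2) \leqslant \frac{2}{3} \sqrt{2 w} \, \nu^{3/2} + O(w \lambda).
  \]
  Finally, \(n h - n^2 / 2 = \nu \lambda - \nu^2 / 2 + O(\lambda)\), and \(\sqrt{2 w} \, \nu^{3/2} = \nu^{3/2} \sqrt{\log \lambda} + O(E)\).
\end{proof}

\subsection{Bounds on the number of semigroups of given genus}\label{subsection:total}

We now sum the preceding estimates over the codimension.

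\begin{lemma}\label{lemma:maximum}
  The following assertions hold.
  \begin{enumerate}
  \item For any \(\nu \geqslant 0\) we have \(\Psi(\nu) \leqslant \Psi(\lambda) - (\lambda - \nu)^2 / 4 + \lambda \log \lambda\).
  \item For \(0 \leqslant \nu \leqslant \lambda\) we have \(\Psi(\nu) \geqslant \Psi(\lambda) - (\lambda - \nu)^2 / 2\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put \(D = \lambda - \nu\). Then
  \[
    \Psi(\nu) - \Psi(\lambda) = - \frac{D^2}{2} + \frac{2}{3} \bigl( \lambda^{3/2} - \nu^{3/2} \bigr) \sqrt{\log \lambda},
  \]
  which gives the second assertion. By convexity \(\lambda^{3/2} - \nu^{3/2} \leqslant \frac{3}{2} \sqrt{\lambda} \, D\). The first assertion now follows from the inequality \(D \sqrt{\lambda \log \lambda} \leqslant D^2 / 4 + \lambda \log \lambda\).
\end{proof}

\begin{corollary}\label{corollary:total}
  Each of the numbers \(\log \Nci(g)\), \(\log \Nfree(g)\), and \(\log \Ntel(g)\) equals
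  \[
    \Psi(\lambda) + O(E) = \frac{1}{2} \lambda^2 - \frac{2}{3} \lambda^{3/2} \sqrt{\log \lambda} + O(E).
  \]
\end{corollary}

\begin{proof}
  We have \(\Ntel(g) \leqslant \Nfree(g) \leqslant \Nci(g)\). The codimension takes at most \(L\) values, so the upper bound follows from Proposition~\ref{proposition:upper} and Lemma~\ref{lemma:maximum}(1). The lower bound follows from Proposition~\ref{proposition:lower} and Lemma~\ref{lemma:maximum}(2) with \(\nu = \lfloor \lambda - 2 \sqrt{\lambda \log \lambda} \rfloor\).
\end{proof}

\begin{corollary}\label{corollary:typical}
  Let \(\varepsilon > 0\). Among complete intersections of genus \(g\), consider those presented by some tower of codimension \(\nu\) and quadratic irregularity \(q\) with \(\max(\vert \lambda - \nu \vert, q) > \varepsilon \lambda^{3/4}\). Their proportion is at most \(2^{- \varepsilon^2 \lambda^{3/2} / 24 + O(E)}\), and in particular tends to zero.
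\end{corollary}

\begin{proof}
  By Proposition~\ref{proposition:upper} and Lemma~\ref{lemma:maximum}(1), the number of towers with given \(\nu\) and \(q\) is at most
  \[
    2^{\Psi(\lambda) - (\lambda - \nu)^2 / 4 - q^2 / 24 + O(E)}.
  \]
  There are at most \((L + 1)^2\) pairs \((\nu, q)\). We conclude by Corollary~\ref{corollary:total}.
\end{proof}

\section{Semigroups of plane branches}\label{section:planar}

In this section we prove Theorem~\ref{theorem:planar}. We keep Notations~\ref{notation:tower} and~\ref{notation:logarithms}. In terms of towers, the classical description of planar semigroups reads as follows.

\begin{theorem}[{\cite{Bre72}}, see also~{\cite{Zar06}}]\label{theorem:planar-structure}
  Consider sequences of pairs of coprime integers \((a_k, b_k)\), \(k = 1, \ldots, n\), such that
  \[
    a_k \geqslant 2, \quad b_1 > a_1, \quad b_k > a_{k - 1} a_k b_{k - 1} \text{ for } k \geqslant 2.
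  \]
  Each of them defines a tower with \(T_1 = \cdots = T_n = \N\). The map which sends a sequence to \(S_n\) is a bijection onto the set of planar semigroups different from \(\N\).
\end{theorem}

\begin{lemma}\label{lemma:planar-upper}
  The following estimate holds: \(\log \Npl(g) \leqslant (\lambda - \log \lambda)^2 / 4 + O(\lambda)\).
\end{lemma}

\begin{proof}
  By Lemmas~\ref{lemma:tower-size} and~\ref{lemma:factorisations} there are at most \(3 X^2\) sequences \((a_1, \ldots, a_n)\), and \(n \leqslant L\). Fix one of them. The numbers \(b_k\) are determined by the positive integers
  \[
    z_1 = b_1, \quad z_k = b_k - a_{k - 1} a_k b_{k - 1}, \quad k = 2, \ldots, n.
  \]
  Since \(b_k \geqslant 4 b_{k - 1} + z_k\), we have \(\sum_k 4^{n - k} z_k \leqslant b_n \leqslant X\). The unit cubes \(\prod_k (z_k - 1, z_k]\) are disjoint and lie in the simplex which this inequality cuts out of the positive orthant. Hence the number of solutions is at most \(X^n / (n! \, 2^{n (n - 1)})\). As \(L^n / n! \leqslant \exp(L)\), the logarithm of this number is at most
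  \[
    n (L - \log L) - n^2 + O(L) \leqslant \frac{(L - \log L)^2}{4} + O(L). \qedhere
  \]
\end{proof}

\begin{lemma}\label{lemma:planar-lower}
  The following estimate holds: \(\log \Npl(g) \geqslant (\lambda - \log \lambda)^2 / 4 - O(\lambda)\).
\end{lemma}

\begin{proof}
  Put \(n = \lfloor (\lambda - \log \lambda) / 2 \rfloor\), and \(a_1 = \cdots = a_n = 2\). For \(k = 1, \ldots, n - 1\) we put \(Z_k = g / (n 4^{n - k})\). Since \(4^n \leqslant g / \lambda\) and \(n \leqslant \lambda / 2\), we have \(Z_k \geqslant 8\). Thus there are at least \(Z_k / 4\) odd integers \(z_k\) with \(3 \leqslant z_k \leqslant Z_k\). For any choice of them we put \(b_1 = z_1\), and \(b_k = 4 b_{k - 1} + z_k\) for \(k = 2, \ldots, n - 1\). Then
  \[
    4 b_{n - 1} = \sum_{k = 1}^{n - 1} 4^{n - k} z_k \leqslant g, \quad
    c(S_{n - 1}) \leqslant \sum_{k = 1}^{n - 1} 2^{n - 1 - k} b_k \leqslant 2 b_{n - 1} \leqslant \frac{g}{2}.
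  \]
  The odd number \(b_n = 2 g + 1 - 2 c(S_{n - 1})\) therefore exceeds \(4 b_{n - 1}\). By Theorems~\ref{theorem:planar-structure} and~\ref{theorem:delorme} we obtain pairwise distinct planar semigroups of genus \(g\). The logarithm of their number is at least
  \[
    (n - 1)(\lambda - \log n - 2) - n (n - 1) = \frac{(\lambda - \log \lambda)^2}{4} + O(\lambda). \qedhere
  \]
\end{proof}

\appendix

\section{Two elementary estimates}\label{section:inequalities}

The first estimate is a standard application of Rankin's trick.

\begin{lemma}\label{lemma:factorisations}
  For any \(X \geqslant 1\) there are at most \(3 X^2\) finite sequences of integers \(a_k \geqslant 2\) whose product does not exceed \(X\).
\end{lemma}

\begin{proof}
  Their number is at most the sum of \((X / \prod_k a_k)^2\) over all finite sequences of integers \(a_k \geqslant 2\). This sum equals \(X^2 \sum_{n \geqslant 0} (\zeta(2) - 1)^n\), and \(\zeta(2) - 1 < 2 / 3\).
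\end{proof}

\begin{lemma}\label{lemma:quadratic-inequality}
  Let \(w\) and \(\theta\) be positive numbers, and \(t_0, t_1, \ldots\) be non-negative numbers, almost all equal to zero. The following estimate holds:
  \[
    \sum_{i \geqslant 0} \left( i w t_i + \frac{t_i^2}{2} \right) \geqslant \theta \sum_{i \geqslant 0} t_i - \frac{\theta^3}{6 w} - \frac{\theta^2}{2}.
  \]
\end{lemma}

\begin{proof}
  Put \(f(x) = \max(\theta - w x, 0)^2 / 2\). For any \(t \geqslant 0\) we have \(i w t + t^2 / 2 - \theta t \geqslant - f(i)\). Since \(f\) is non-increasing,
  \[
    \sum_{i \geqslant 0} f(i) \leqslant f(0) + \int_0^{\infty} f(x) \, dx = \frac{\theta^2}{2} + \frac{\theta^3}{6 w}. \qedhere
  \]
\end{proof}

\end{document}
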